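\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\Sy}{\mathcal S}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exm}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\title{Optimal decay rates for functions of banded non-Hermitian matrices\\ and error estimates for inexact Arnoldi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case exponential decay rate of the entries of $f(A)$ over all matrices $A$ with given bandwidths and with field of values in a given convex body $E$. The rate is attained by Toeplitz matrices. Apart from an explicit family of sets $E$, which for equal bandwidths consists of the ellipses, it is strictly faster than the rate given by Faber series or by best polynomial approximation on $E$. We also derive a priori residual and error bounds for the inexact Arnoldi method, and a relaxation strategy that keeps the convergence rate of the bound for the exact method.
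\end{abstract}

\section{Introduction}

A function of a banded matrix is usually dense, but its entries become small far from the diagonal. This property justifies sparse approximations of $f(A)$ and probing methods for its trace \cite{BR07,FSS}. It also matters for the Arnoldi approximation
\[
 f(A)\mathbf v\approx V_mf(H_m)\mathbf e_1
\]
(see \cite[chapter 13]{Hig}). Since $H_m$ is upper Hessenberg, the entries of $f(H_m)\mathbf e_1$ decay, and the later products with $A$ may therefore be computed less accurately than the earlier ones.

For Hermitian matrices, decay bounds based on polynomial approximation go back to \cite{DMS,BG}. They were extended to diagonalizable matrices in \cite{BR07} and, through the field of values $W(A)$, to general matrices in \cite{BB,PS}; see also \cite{WY} for the exponential and \cite{PT} for general sparsity patterns. Suppose that $W(A)$ lies in a convex compact set $E$, and let $\xi$ be the distance of the position $(k,\ell)$ from the diagonal, measured in bandwidths. Pozza and Simoncini \cite[Theorem 2.3]{PS} proved that
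\begin{equation}\label{eq:PS}
 |(f(A))_{k,\ell}|\le 2\,\frac{\tau}{\tau-1}\,\tau^{-\xi}\max_{G_\tau}|f|,\qquad \tau>1,
\end{equation}
where $G_\tau$ is the level set of the exterior conformal map of $E$. Later work \cite{FSS,HMS} uses best approximation together with the Crouzeix--Palencia theorem \cite{CP}. With the recent proofs of Crouzeix's conjecture by Jin \cite{Jin} and by Lorist and Schwenninger \cite{LS}, this gives
\begin{equation}\label{eq:best}
 |(f(A))_{k,\ell}|\le 2\min_{\deg P<\xi}\ \max_{E}|f-P|.
\end{equation}
To our knowledge, \eqref{eq:best} is the strongest general estimate available. By the Bernstein--Walsh theorem \cite{Wal}, it has the same exponential rate as \eqref{eq:PS}.

We show that this rate is in general not the true one, and we find the true one. The bounds above use only one of the two bandwidths of $A$. Using both, we replace $G_\tau$ by a smaller convex set, built from the Laurent polynomials that map the unit circle into $E$. The resulting family of bounds implies \eqref{eq:PS} and contains \eqref{eq:best}, and a converse theorem shows that its rate is optimal for every analytic $f$. For equal bandwidths the new set is determined by the ellipses \emph{inscribed} in $E$. The gain can be large: for the inverse of a matrix whose Hermitian and skew-Hermitian parts are definite with condition number $\kappa$, the decay length falls from order $\kappa^{2/3}$ to order $\kappa^{1/2}$.

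Our starting point, conjugation by an exponential diagonal weight, is due to Combes and Thomas \cite{CT}. Regarding the conjugated matrix as an analytic function of the weight is also classical \cite{Bas}, and the method is commonly combined with field of values estimates for resolvents; see, e.g., \cite[section 8.2]{Fu}. Inscribed ellipses are known to describe the pluripotential extremal function of a real convex body \cite{BLM}, which suggested our definition. What we add is the exact region for the conjugated field of values, its comparison with $G_\tau$, and the converse theorem.

Relaxed Krylov methods were analyzed for linear systems in \cite{SS}, and for matrix functions in \cite{DS,PS,XX}. The strategy of \cite[Theorem 3.2]{PS} controls a residual. It evaluates \eqref{eq:PS} on an ellipse enlarged by the total size of all the errors in the products, and this enlargement slows the predicted decay at every step. We give bounds that use the Faber series of the original set and control the error itself.

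Section~\ref{sec:decay} contains the decay bounds, their optimality, and explicit forms for the resolvent and the exponential. Section~\ref{sec:arn} treats the Arnoldi method, and section~\ref{sec:concl} summarizes the results and their limits. The corollaries are proved in the appendix.

\section{Optimal decay bounds for functions of banded matrices}\label{sec:decay}

We use the Euclidean norm and the induced matrix norm, and we set $W(A)=\{\mathbf x^*A\mathbf x:\|\mathbf x\|=1\}$ and $\TT=\{|\zeta|=1\}$. A function is analytic on a compact set $K$ if it is analytic in a neighborhood of $K$; we write $\|f\|_K=\max_K|f|$. Throughout, $E\subset\CC$ is compact and convex and has more than one point.

As in \cite{PS}, $\mathcal B_n(\beta,\gamma)$ with $\beta,\gamma\ge1$ is the set of $n\times n$ matrices with $(A)_{k,\ell}=0$ whenever $\ell-k>\beta$ or $k-\ell>\gamma$. We consider entries with $k>\ell$ and put
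\[
 \xi=\lceil (k-\ell)/\gamma\rceil .
\]
Then $(P(A))_{k,\ell}=0$ for polynomials $P$ of degree less than $\xi$. Entries with $k<\ell$ are covered by transposition, which preserves $W(A)$ and exchanges $\beta$ and $\gamma$.

Let $\psi(\zeta)=\rho\zeta+\psi_0+\psi_1\zeta^{-1}+\cdots$ map $\{|\zeta|>1\}$ conformally onto $\CC\setminus E$, where $\rho>0$ is the capacity of $E$. Let $\phi$ be its inverse. For $\tau\ge1$, $G_\tau=G_\tau(E)$ is the complement of $\{\psi(\zeta):|\zeta|>\tau\}$.

We will use Crouzeix's inequality \cite{Jin}, \cite[Theorem 3]{LS}: for every square matrix $B$ and every $f$ analytic on $W(B)$,
\begin{equation}\label{eq:cr}
 \|f(B)\|\le 2\|f\|_{W(B)} .
\end{equation}
If one relies only on \cite{CP}, the factor $2$ in Theorems~\ref{thm:main} and~\ref{thm:opt} becomes $1+\sqrt2$, and no rate changes.

\begin{defi}
For integers $p,q\ge1$ and real $t\ge1$, let
\[
 \Sy^{p,q}=\Big\{u(\zeta)=\sum_{j=-p}^{q}u_j\zeta^j:\ u(\TT)\subset E\Big\},
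 \qquad K_t^{p,q}=\{u(t):u\in\Sy^{p,q}\}.
\]
\end{defi}

The set $\Sy^{p,q}\subset\CC^{p+q+1}$ is compact and convex. It contains the constants in $E$ and is invariant under rotations of $\zeta$. Hence $K_t^{p,q}$ is compact and convex, and it contains $E=K_1^{p,q}$. By the maximum principle for the harmonic functions $\re(e^{i\theta}u)$,
\begin{equation}\label{eq:ann}
 u(\zeta)\in K_t^{p,q}\qquad\text{for } u\in\Sy^{p,q},\quad 1\le|\zeta|\le t .
\end{equation}
In particular $K_t^{p,q}$ increases with $t$. By compactness of $\Sy^{p,q}$, an open set containing $K_t^{p,q}$ also contains $K_{t'}^{p,q}$ for some $t'>t$.

We first compare these sets with the level sets in \eqref{eq:PS}. Call $E$ \emph{$(p,q)$-exceptional} if $\psi(\zeta^q)$ is a Laurent polynomial with no power below $\zeta^{-p}$.

\begin{prop}\label{prop:cmp}
Let $t>1$. If $E$ is $(p,q)$-exceptional, then $K_t^{p,q}=G_{t^q}$. Otherwise $K_t^{p,q}\subset\inte G_{t^q}$.
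\end{prop}

\begin{proof}
Let $g=\log|\phi|$ outside $E$ and $g=0$ on $E$. This function is continuous and subharmonic in $\CC$, and $g(z)=\log|z|+O(1)$ at infinity. For $u\in\Sy^{p,q}$, the function
\[
 h(\zeta)=g(u(\zeta))-q\log|\zeta|
\]
is subharmonic and bounded above in $|\zeta|>1$, and it vanishes on $\TT$. Thus $h\le0$, which gives $u(t)\in G_{t^q}$.

If $u(t)\in\partial G_{t^q}$, then $h(t)=0$ and so $h\equiv0$. In that case $\phi(u(\zeta))/\zeta^q$ is analytic and unimodular in $|\zeta|>1$, hence constant. Therefore $u(\zeta)=\psi(e^{i\theta}\zeta^q)$ for some $\theta$, and $E$ is exceptional.

Conversely, if $E$ is exceptional, then $\psi(e^{i\theta}\zeta^q)\in\Sy^{p,q}$ for every $\theta$. The convex set $K_t^{p,q}$ then contains $\partial G_{t^q}$, and hence $G_{t^q}$.
\end{proof}

For $p=q$ the exceptional sets are the filled ellipses, including disks and segments. For $p<q$ they are the disks. A polygon with interior points is never exceptional, since a real-analytic curve $\psi(\TT)$ that contains a segment lies in a line.

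For nonconstant $u\in\Sy^{1,1}$, the convex hull of $u(\TT)$ is a filled ellipse. Applying the proposition to such ellipses gives
\[
 K_t^{1,1}=\bigcup\{G_t(\mathcal E):\ \mathcal E\subset E\text{ a filled ellipse or a segment}\}.
\]

The next lemma links the sets $K_t^{p,q}$ to matrices.

\begin{lemma}\label{lem:scale}
Let $W(A)\subset E$, and let $\omega_1,\dots,\omega_n$ be integers such that $-p\le\omega_r-\omega_s\le q$ whenever $(A)_{r,s}\ne0$. Put $D_\zeta=\operatorname{diag}(\zeta^{\omega_1},\dots,\zeta^{\omega_n})$. Then $W(D_tAD_t^{-1})\subset K_t^{p,q}$ for all $t\ge1$.
\end{lemma}

\begin{proof}
For a unit vector $\mathbf x$, let
\[
 u(\zeta)=\mathbf x^*D_\zeta AD_\zeta^{-1}\mathbf x=\sum_{r,s}\bar x_r(A)_{r,s}x_s\,\zeta^{\omega_r-\omega_s}.
\]
Only powers between $-p$ and $q$ occur. For $\zeta\in\TT$ the matrix $D_\zeta$ is unitary, so $u(\zeta)\in W(A)\subset E$. Hence $u\in\Sy^{p,q}$ and $u(t)\in K_t^{p,q}$.
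\end{proof}

\begin{theorem}\label{thm:main}
Let $A\in\mathcal B_n(\beta,\gamma)$ with $W(A)\subset E$, let $k>\ell$, and put $p=\lceil\beta/\gamma\rceil$. For $t,\tau\ge1$,
\begin{align}
 |(f(A))_{k,\ell}|&\le 2\,t^{-(k-\ell)}\min_{\deg P<\xi}\|f-P\|_{K_t^{\beta,\gamma}},\label{eq:a}\\
 |(f(A))_{k,\ell}|&\le 2\,\tau^{-\xi}\min_{\deg P<\xi}\|f-P\|_{K_\tau^{p,1}},\label{eq:b}
\end{align}
provided that $f$ is analytic on the set in question. For $f(z)=e^z$ and $P=0$, both bounds hold without the factor $2$.
\end{theorem}

\begin{proof}
For weights as in Lemma~\ref{lem:scale} and $B=D_tAD_t^{-1}$, we have
\[
 t^{\omega_k-\omega_\ell}(f(A))_{k,\ell}=t^{\omega_k-\omega_\ell}((f-P)(A))_{k,\ell}=((f-P)(B))_{k,\ell}.
\]
We bound the last entry by \eqref{eq:cr} and the lemma. The weights $\omega_r=r$ are admissible for the pair $(\beta,\gamma)$ and give \eqref{eq:a}. The weights $\omega_r=\lceil(r-\ell)/\gamma\rceil$ are admissible for the pair $(p,1)$ and satisfy $\omega_k-\omega_\ell=\xi$; they give \eqref{eq:b}. For the exponential, use $\|e^B\|\le\exp(\max\re W(B))$ in place of \eqref{eq:cr}.
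\end{proof}

For $\tau=1$, \eqref{eq:b} is \eqref{eq:best}. For $\tau>1$ and $P=0$ it implies \eqref{eq:PS} without the factor $\tau/(\tau-1)$, because $K_\tau^{p,1}\subset G_\tau$. The constant $2$ cannot be lowered: equality holds when $E$ is the unit disk, $f(z)=z$, and $A=2\mathbf e_2\mathbf e_1^T\in\CC^{2\times2}$.

We now show that the sets cannot be improved either. Fix $E,\beta,\gamma$ and a function $f$ analytic on $E$, and abbreviate $\Sy=\Sy^{\beta,\gamma}$, $K_t=K_t^{\beta,\gamma}$. The worst-case size of the $d$th subdiagonal is
\[
 \sigma_d=\sup\{|(f(A))_{k,\ell}|:\ n>d,\ A\in\mathcal B_n(\beta,\gamma),\ W(A)\subset E,\ k-\ell=d\}.
\]
Define
\[
 t_*=\sup\{t: f\text{ extends analytically to }K_t\},\qquad
 \tau_F=\sup\{\tau: f\text{ extends analytically to }G_\tau\}.
\]
Both numbers exceed $1$. The rate per diagonal given by \eqref{eq:PS} and \eqref{eq:best} is $\tau_F^{-1/\gamma}$.

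\begin{theorem}\label{thm:opt}
Let $E$ have interior points. Then
\begin{equation}\label{eq:rate}
 \limsup_{d\to\infty}\sigma_d^{1/d}=\frac1{t_*},
\end{equation}
and for $1<t<t_*$,
\begin{equation}\label{eq:two}
 \frac12\sup_{d\ge1}\sigma_dt^d\ \le\ \|f\|_{K_t}\ \le\ \frac{\|f\|_E}{\sqrt{1-t^{-2}}}+\sum_{d\ge1}\sigma_dt^d .
\end{equation}
Both statements remain true if the supremum defining $\sigma_d$ is restricted to Toeplitz matrices. If $\tau_F<\infty$ and $E$ is not $(\beta,\gamma)$-exceptional, then $t_*^\gamma>\tau_F$.
\end{theorem}

\begin{proof}
The left inequality in \eqref{eq:two}, and with it ``$\le$'' in \eqref{eq:rate}, follows from \eqref{eq:a}. We prove the opposite inequalities in three steps, using Toeplitz matrices only.

\emph{Step 1: Fourier coefficients.} For $u\in\Sy$ and $d\in\mathbb Z$, put
\[
 c_d(u)=\frac1{2\pi}\int_0^{2\pi}f(u(e^{i\theta}))e^{-id\theta}\,d\theta .
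\]
The matrix $T_n=(u_{r-s})_{r,s=1}^n$ belongs to $\mathcal B_n(\beta,\gamma)$. Moreover $W(T_n)\subset E$, because
\[
 \mathbf x^*T_n\mathbf x=\frac1{2\pi}\int_0^{2\pi}u(e^{i\theta})\Big|\sum_s x_se^{is\theta}\Big|^2d\theta .
\]
Let $P$ be a polynomial. If $k$ and $\ell=k-d$ are far enough from $1$ and $n$, then $(P(T_n))_{k,\ell}$ is the $d$th Fourier coefficient of $P\circ u$. By \eqref{eq:cr},
\[
 |(f(T_n))_{k,\ell}-c_d(u)|\le3\|f-P\|_E,
\]
and Runge's theorem makes the right side arbitrarily small. Hence
\begin{equation}\label{eq:cd}
 |c_d(u)|\le\sigma_d\qquad(u\in\Sy,\ d\ge1).
\end{equation}

\emph{Step 2: continuation of $f$.} Suppose that $t>1$ and $\sum_{d\ge1}\sigma_dt^d<\infty$. Let $\mathcal U$ be the interior of $\Sy$ in $\CC^{\beta+\gamma+1}$. It is convex and contains the constants in $\inte E$. By \eqref{eq:cd} and $|c_d|\le\|f\|_E$, the series
\[
 F(u)=\sum_{d\in\mathbb Z}c_d(u)\,t^d
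\]
converges uniformly on $\mathcal U$. So $F$ is holomorphic there and may be differentiated term by term. Differentiation under the integral sign gives $\partial c_d/\partial u_j=\partial c_{d-j}/\partial u_0$, and therefore
\[
 \frac{\partial F}{\partial u_j}=t^j\,\frac{\partial F}{\partial u_0},\qquad -\beta\le j\le\gamma .
\]
Thus the derivative of $F$ vanishes along the kernel of the linear map $\Lambda u=u(t)$. The fibers of $\Lambda$ in $\mathcal U$ are convex, so $F$ is constant on each of them. Hence $F=\tilde f\circ\Lambda$ for a function $\tilde f$ on $\Lambda(\mathcal U)$.

A linear surjection maps the interior of a convex body onto the interior of its image, so $\Lambda(\mathcal U)=\inte K_t$. The function $\tilde f$ is analytic, since $\tilde f(u(t)+z)=F(u+z)$ for small constants $z$. For a constant $u\equiv z\in\inte E$ we have $F(u)=f(z)$. Therefore $\tilde f$ continues $f$ to $\inte K_t$.

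For $d\le0$ we use the Cauchy--Schwarz and Parseval relations, and for $d\ge1$ we use \eqref{eq:cd}. This bounds $|\tilde f|$ by the right side of \eqref{eq:two}. The right inequality in \eqref{eq:two} follows, being trivial if the series diverges.

\emph{Step 3: the rate.} We claim that $K_r\subset\inte K_t$ for $1<r<t$. If $u\in\Sy$ is nonconstant, then $u(r)\in\inte K_t$ by \eqref{eq:ann} and the open mapping theorem. If $u\equiv z$, choose a segment $J\subset E$ containing $z$; then $z\in\inte G_t(J)$ and $G_t(J)\subset K_t^{1,1}\subset K_t$. This proves the claim.

Now let $t>1$ satisfy $\limsup\sigma_d^{1/d}<1/t$. By Step 2 and the claim, $f$ extends analytically to $K_r$ for all $r<t$. Hence $t_*\ge t$, which proves \eqref{eq:rate}.

Finally, let $\tau_F<\infty$ and $t=\tau_F^{1/\gamma}$. The function $f$ is analytic in $\inte G_{\tau_F}$. If $E$ is not exceptional, this open set contains $K_t$ by Proposition~\ref{prop:cmp}. It then contains $K_{t'}$ for some $t'>t$, so $t_*>t$.
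\end{proof}

If $\beta=p\gamma$, the rate of \eqref{eq:b} is optimal as well. Indeed, Theorem~\ref{thm:opt} applies to $\mathcal B_n(p,1)$, and for $B$ in that class the matrix $B\otimes I_\gamma$ lies in $\mathcal B_{n\gamma}(\beta,\gamma)$ and has the same field of values. For equal bandwidths, the optimal rate is thus determined by the inscribed ellipses.

For the resolvent, the limiting value $t=t_*$ can be used with a constant that does not depend on $k-\ell$.

\begin{cor}\label{cor:res}
Let $A,k,\ell,p$ be as in Theorem~\ref{thm:main}, let $z\notin E$, and put $\delta=\operatorname{dist}(z,E)$. With $t_*=\min\{t:z\in K_t^{\beta,\gamma}\}$ and $\tau_*=\min\{\tau:z\in K_\tau^{p,1}\}$,
\[
 |((zI-A)^{-1})_{k,\ell}|\le\frac{\sqrt5}{\delta}\,\min\{t_*^{-(k-\ell)},\ \tau_*^{-\xi}\}.
\]
If $\gamma=1$, there is $c>0$ such that $\sigma_d\ge c\,t_*^{-d}$ for all $d\ge1$, where $\sigma_d$ refers to $f(w)=(z-w)^{-1}$.
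\end{cor}

The sets can be computed in closed form for rectangles, which are the enclosures obtained from the extreme eigenvalues of the Hermitian and skew-Hermitian parts of $A$. Let $\mathcal E_\tau=G_\tau([-1,1])$ be the filled ellipse with semi-axes $(\tau\pm\tau^{-1})/2$.

\begin{cor}\label{cor:rect}
Let $E=z_0+[-a,a]+i[-b,b]$ with $a,b>0$. Then
\begin{equation}\label{eq:mink}
 K_\tau^{1,1}=z_0+a\,\mathcal E_\tau+ib\,\mathcal E_\tau .
\end{equation}
Let $A\in\mathcal B_n(\gamma,\gamma)$ with $W(A)\subset E$. For $\xi\ge b$,
\begin{equation}\label{eq:exp}
 |(e^A)_{k,\ell}|\le e^{\re z_0+\sqrt{\xi^2+a^2-b^2}}\left(\frac{a+b}{\xi+\sqrt{\xi^2+a^2-b^2}}\right)^{\xi}.
\end{equation}
If $z_0>a$ is real, then
\begin{equation}\label{eq:inv}
 |(A^{-1})_{k,\ell}|\le\frac{\sqrt5}{z_0-a}\left(\frac{a+b}{z_0+\sqrt{z_0^2-a^2+b^2}}\right)^{\xi}.
\end{equation}
\end{cor}

In \cite[Corollary 2.4]{PS}, the right side of \eqref{eq:exp} appears with an extra factor larger than $2$, under the assumption that $W(A)$ lies in the ellipse with semi-axes $a,b$. For equal bandwidths, then, the circumscribed rectangle is enough. As $b\to0$, \eqref{eq:inv} recovers the Hermitian rate of \cite{DMS}.

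\begin{exm}
Let $A\in\mathcal B_n(\gamma,\gamma)$, and suppose that $(A+A^*)/2$ and $(A-A^*)/(2i)$ have their spectra in $[\lambda_1,\lambda_2]$, where $0<\lambda_1<\lambda_2$. Put $\kappa=\lambda_2/\lambda_1$ and take the square $E=[\lambda_1,\lambda_2]+i[\lambda_1,\lambda_2]$.

The set \eqref{eq:mink} is convex and symmetric about the diagonal of the square. Along this diagonal it extends a distance $\frac12(\lambda_2-\lambda_1)\sqrt{2\cosh(2\log\tau)}$ from its center. The center is at distance $(\lambda_1+\lambda_2)/\sqrt2$ from the origin. So Corollary~\ref{cor:res} applies to $A^{-1}$ with
\[
 \cosh(2\log\tau_*)=\Big(\frac{\kappa+1}{\kappa-1}\Big)^2,\qquad \log\tau_*\sim\sqrt{2/\kappa}\quad(\kappa\to\infty).
\]
By contrast, the Schwarz--Christoffel formula gives $\sqrt2\,\lambda_1=\rho\int_1^{\tau_F}(1-r^{-4})^{1/2}dr$, where $\rho$ is a fixed multiple of $\lambda_2-\lambda_1$. Hence $\log\tau_F$ is of order $\kappa^{-2/3}$. The ratio of the new exponent to that of \eqref{eq:PS} and \eqref{eq:best} grows like $\kappa^{1/6}$.
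\end{exm}

\begin{rem}
For a general sparse matrix with connected undirected graph, let $\omega_r$ be the distance from $\ell$ to $r$ in that graph. Lemma~\ref{lem:scale} applies with $p=q=1$, and the proof of Theorem~\ref{thm:main} gives $|(f(A))_{k,\ell}|\le2\tau^{-\omega_k}\|f\|_{K_\tau^{1,1}}$. Tridiagonal matrices show that this rate is optimal.
\end{rem}

\section{Residual and error bounds for exact and inexact Arnoldi methods}\label{sec:arn}

Let $A$ be any square matrix with $W(A)\subset E$, and let $\|\mathbf v\|=1$. Suppose that step $j$ of the Arnoldi algorithm, started at $\mathbf v_1=\mathbf v$, uses $A\mathbf v_j+\mathbf w_j$ in place of $A\mathbf v_j$, where $\|\mathbf w_j\|\le\epsilon_j$. After $m$ steps,
\begin{equation}\label{eq:arn}
 AV_m+Z_m=V_mH_m+h_{m+1,m}\mathbf v_{m+1}\mathbf e_m^T,\qquad Z_m=[\mathbf w_1,\dots,\mathbf w_m],
\end{equation}
with orthonormal vectors $\mathbf v_j$ and upper Hessenberg $H_m$. The computable residual is $|h_{m+1,m}\mathbf e_m^Tf(H_m)\mathbf e_1|$. When $f$ comes from a differential equation, this quantity differs from the true residual norm by at most the \emph{residual gap} $\|Z_mf(H_m)\mathbf e_1\|$; see \cite[section 3]{PS}.

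In the exact case $W(H_m)\subset E$, and Theorem~\ref{thm:main} gives
\[
 |\mathbf e_j^Tf(H_m)\mathbf e_1|\le2\tau^{1-j}\|f\|_{G_\tau},
\]
without the factor $2$ for the exponential. This removes the factor $\tau/(\tau-1)$ from the residual bounds of \cite{PS}. Applied to the enlarged ellipse, it does the same for the quantities that set the tolerances in \cite[Theorem 3.2]{PS}. Our aim now is to avoid the enlargement.

The Faber polynomials of $E$ are defined by
\begin{equation}\label{eq:gen}
 \frac{\zeta\psi'(\zeta)}{\psi(\zeta)-z}=\sum_{j\ge0}\Phi_j(z)\zeta^{-j}.
\end{equation}
If $f$ is analytic on $G_\tau$, then $f=\sum_jf_j\Phi_j$ uniformly in a neighborhood of $G_\tau$, and $|f_j|\le\tau^{-j}\|f\|_{G_\tau}$; see \cite{Sue}. Beckermann \cite{Bec} proved that $\|\Phi_j(X)\|\le2$ whenever $W(X)\subset E$.

We need a version of this inequality for $H_m$, whose field of values may leave $E$. To get one we follow each error $\mathbf w_j$ through the Faber recurrence, as is done with Chebyshev recurrences in the analysis of the Lanczos method in finite precision \cite{DK,MMS}. For $j\ge0$ define
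\begin{equation}\label{eq:mu}
 \alpha_j=\frac1\rho\Big(\sum_{i=1}^{\min\{j+1,m\}}\epsilon_i^2\Big)^{1/2},\qquad
 \mu_j=1+\sum_{i=0}^{j-1}(j-i)\alpha_i\mu_i,
\end{equation}
and put $\lambda=e^{\sqrt{\alpha_m}}$. Equivalently, $\mu_{-1}=\mu_0=1$ and $\mu_{j+1}=(2+\alpha_j)\mu_j-\mu_{j-1}$. For $j\le m$, the number $\mu_j$ depends only on the first $j$ tolerances.

\begin{lemma}\label{lem:fab}
Let $\mathbf x_j=\Phi_j(H_m)\mathbf e_1$. For all $j\ge0$,
\[
 \|\mathbf x_j\|\le2\mu_j,\qquad \|Z_m\mathbf x_j\|\le2\rho\,\alpha_j\mu_j,\qquad 1\le\mu_{j+1}/\mu_j\le e^{\sqrt{\alpha_j}} .
\]
For $j\le m-1$ we have $\|\Phi_j(A)\mathbf v-V_m\mathbf x_j\|\le2(\mu_j-1)$. The spectrum of $H_m$ lies in $G_\lambda$.
\end{lemma}

\begin{proof}
For a square matrix $X$ and large $|\zeta|$, write
\[
 R_X(\zeta)=(\psi(\zeta)I-X)^{-1}=\sum_{r\ge1}C_r(X)\zeta^{-r},\qquad C_1(X)=I/\rho .
\]
Comparing coefficients in $-\zeta R_X'=(\zeta\psi'R_X)R_X$ and using \eqref{eq:gen}, we find
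\[
 (r-1)C_r(X)=\sum_{j=1}^{r-1}\Phi_j(X)C_{r-j}(X).
\]
Beckermann's inequality and induction on $r$ give
\begin{equation}\label{eq:C}
 \|C_r(X)\|\le r/\rho\qquad\text{if }W(X)\subset E .
\end{equation}

Let $B=V_m^*AV_m$. Then $W(B)\subset E$ and $H_m=B+V_m^*Z_m$, so $R_{H_m}=R_B+R_BV_m^*Z_mR_{H_m}$. Multiply by $\zeta\psi'(\zeta)$, apply the result to $\mathbf e_1$, and compare coefficients:
\[
 \mathbf x_j=\Phi_j(B)\mathbf e_1+\sum_{i=0}^{j-1}C_{j-i}(B)V_m^*Z_m\mathbf x_i .
\]
Since $H_m$ is upper Hessenberg, the entries of $\mathbf x_i$ beyond position $i+1$ vanish. Hence $\|Z_m\mathbf x_i\|\le\rho\alpha_i\|\mathbf x_i\|$, and
\[
 \|\mathbf x_j\|\le2+\sum_{i<j}(j-i)\alpha_i\|\mathbf x_i\|.
\]
The first two bounds follow by induction.

The sequences $\mu_j$ and $\alpha_j$ are nondecreasing, and $2+\alpha\le2\cosh\sqrt\alpha$. So, again by induction,
\[
 \frac{\mu_{j+1}}{\mu_j}=2+\alpha_j-\frac{\mu_{j-1}}{\mu_j}\le2\cosh\sqrt{\alpha_j}-e^{-\sqrt{\alpha_j}}=e^{\sqrt{\alpha_j}}.
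\]

Next, \eqref{eq:arn} implies
\[
 V_mR_{H_m}=R_AV_m+R_A(Z_m-h_{m+1,m}\mathbf v_{m+1}\mathbf e_m^T)R_{H_m}.
\]
Since $\mathbf e_m^T\mathbf x_i=0$ for $i\le m-2$, comparing coefficients as before gives, for $j\le m-1$,
\[
 V_m\mathbf x_j-\Phi_j(A)\mathbf v=\sum_{i=0}^{j-1}C_{j-i}(A)Z_m\mathbf x_i .
\]
By \eqref{eq:C} and \eqref{eq:mu}, this vector has norm at most $2(\mu_j-1)$.

Finally, let $|\zeta|>\lambda$. Summing \eqref{eq:C} gives
\[
 \|R_B(\zeta)\|\,\|Z_m\|\le\frac{\alpha_m}{|\zeta|+|\zeta|^{-1}-2}<1,
\]
so $\psi(\zeta)I-H_m$ is invertible.
\end{proof}

\begin{theorem}\label{thm:inex}
Let $W(A)\subset E$, let \eqref{eq:arn} hold with $\|\mathbf w_j\|\le\epsilon_j$, and let $f=\sum_jf_j\Phi_j$ be analytic on $G_\lambda$. Then
\begin{align}
 |\mathbf e_j^Tf(H_m)\mathbf e_1|&\le2\sum_{i\ge j-1}|f_i|\,\mu_i\qquad(1\le j\le m),\label{eq:i1}\\
 \|Z_mf(H_m)\mathbf e_1\|&\le2\rho\sum_{i\ge0}|f_i|\,\alpha_i\mu_i,\label{eq:i2}\\
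 \|f(A)\mathbf v-V_mf(H_m)\mathbf e_1\|&\le4\sum_{i\ge m}|f_i|+2\sum_{i\ge1}|f_i|(\mu_i-1).\label{eq:i3}
\end{align}
\end{theorem}

\begin{proof}
The spectra of $A$ and $H_m$ lie in $G_\lambda$. Hence $f(H_m)\mathbf e_1=\sum_if_i\mathbf x_i$ and $f(A)\mathbf v=\sum_if_i\Phi_i(A)\mathbf v$. Since $\mathbf e_j^T\mathbf x_i=0$ for $i<j-1$, Lemma~\ref{lem:fab} gives \eqref{eq:i1} and \eqref{eq:i2}. For \eqref{eq:i3}, bound $\|\Phi_i(A)\mathbf v-V_m\mathbf x_i\|$ by $2(\mu_i-1)$ if $i<m$, and by $2+2\mu_i=4+2(\mu_i-1)$ if $i\ge m$.
\end{proof}

For exact products all $\mu_i$ equal $1$, and \eqref{eq:i3} reduces to the bound $4\sum_{i\ge m}|f_i|$ of Beckermann and Reichel \cite{BRe}. If the tolerances grow geometrically, then $\mu_0,\dots,\mu_m$ stay bounded independently of $m$. This leads to the following strategy.

\begin{cor}\label{cor:relax}
Let $|f_i|\le M\tau^{-i}$ for all $i\ge0$, where $\tau>1$. Put $\nu=1-\tau^{-1/2}$, fix $0\le\eta\le1$, and choose
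\begin{equation}\label{eq:tol}
 \epsilon_j=\eta\,\rho\,\nu^2\sqrt{1-\tau^{-2}}\ \tau^{\,j-m},\qquad j=1,\dots,m .
\end{equation}
Then, with $\Theta=\eta(m+1/\nu)$,
\begin{gather*}
 |\mathbf e_j^Tf(H_m)\mathbf e_1|\le\frac{2eM}{\nu}\,\tau^{1-j},\qquad
 \|Z_mf(H_m)\mathbf e_1\|\le2e\rho M\nu^2\,\Theta\,\tau^{1-m},\\
 \|f(A)\mathbf v-V_mf(H_m)\mathbf e_1\|\le\Big(\frac{4\tau}{\tau-1}+2e\,\Theta\Big)M\tau^{-m}.
\end{gather*}
\end{cor}

For $\eta=1$ the last tolerance does not depend on $m$, and yet the entries decay at the rate $\tau^{-j}$ of the unperturbed set. For $\Theta=1$ the error bound exceeds the exact-method bound $4M\tau^{1-m}/(\tau-1)$ by a factor of less than $1+e/2$. The following example shows that these tolerances have the right order.

\begin{exm}
Let $A$ be the lower shift matrix of order $n>m$ and let $E$ be the unit disk. Take $\mathbf v=\mathbf e_1$ and $f(z)=(\tau-z)^{-1}$, so that $f_i=\tau^{-i-1}$. Choose $\mathbf w_j=\epsilon_j\mathbf e_1$. Then $\mathbf v_j=\mathbf e_j$, and $H_m$ is the lower shift plus the first row $(\epsilon_1,\dots,\epsilon_m)$.

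Put $S=\sum_j\epsilon_j\tau^{1-j}$ and suppose that $S<\tau$. The first entry of $f(H_m)\mathbf e_1$ is $1/(\tau-S)$, whereas that of $f(A)\mathbf v$ is $1/\tau$. The error is therefore at least $S/\tau^2$. An error of order $\tau^{-m}$ thus requires $\sum_j\epsilon_j\tau^{m-j}=O(1)$, which is the order of this sum for \eqref{eq:tol} with $\Theta=1$.
\end{exm}

\section{Conclusions}\label{sec:concl}

For given bandwidths and a given convex body containing the field of values, the worst-case decay rate of $f(A)$ is set by the largest $K_t^{\beta,\gamma}$ to which $f$ extends analytically. Polynomial approximation on $E$ gives this rate, for non-entire $f$, only when $E$ is exceptional. For exceptional sets our bounds improve the constant in \eqref{eq:PS} but not the rate. Optimality refers to the whole class of matrices: an individual matrix may show faster decay. For the inexact Arnoldi method we obtained bounds on the residual gap and on the error in terms of the unperturbed set, with tolerances of optimal order in the worst case. We have not tested the sharpness of the constants numerically.

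\appendix
\section{Technical proofs}

\subsection*{Proof of Corollary \ref{cor:res}}

The minima exist because the sets of symbols are compact and $K_t^{p,q}\supset G_t(J)$ for any segment $J\subset E$, so that these sets exhaust $\CC$.

Let $R=(zI-A)^{-1}$, so that $\|R\|\le1/\delta$. Take either system of weights from the proof of Theorem~\ref{thm:main}, and put $N=\omega_k-\omega_\ell$. Let $t\ge1$ be such that $z$ is outside the corresponding set $K_t$.

Since $K_t$ is convex, Lemma~\ref{lem:scale} provides $\theta$ such that $e^{i\theta}(zI-D_tAD_t^{-1})$ has positive definite Hermitian part. The same then holds for its inverse $Y=e^{-i\theta}D_tRD_t^{-1}$. The principal minor of $Y+Y^*$ with indices $k,\ell$ is positive, which gives
\[
 t^N|R_{k,\ell}|-t^{-N}|R_{\ell,k}|\le|Y_{k,\ell}+\overline{Y_{\ell,k}}|\le2\sqrt{|R_{k,k}|\,|R_{\ell,\ell}|}.
\]
Column $k$ and row $\ell$ of $R$ have norm at most $1/\delta$. Hence both $|R_{k,k}|^2$ and $|R_{\ell,\ell}|^2$ are at most $\delta^{-2}-|R_{\ell,k}|^2$, and
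\[
 t^N|R_{k,\ell}|\le2\sqrt{\delta^{-2}-|R_{\ell,k}|^2}+|R_{\ell,k}|\le\sqrt5/\delta .
\]
Letting $t$ increase to $t_*$, respectively $\tau_*$, proves the upper bound.

Now let $\gamma=1$ and choose $u\in\Sy^{\beta,1}$ with $u(t_*)=z$. The curve $u(\TT)$ lies in the convex set $E$, so it does not wind around $z$. The polynomial $\zeta^\beta(z-u(\zeta))$ therefore has exactly $\beta$ zeros in the open unit disk. Its degree is at most $\beta+1$, so the degree equals $\beta+1$ and $t_*$ is the only other zero, a simple one. Thus
\[
 \frac1{z-u(\zeta)}-\frac1{u'(t_*)(t_*-\zeta)}
\]
is analytic for $|\zeta|\ge1$ and vanishes at infinity. It follows that $c_d(u)=t_*^{-d-1}/u'(t_*)$ for $d\ge1$. Inequality \eqref{eq:cd}, whose proof does not need interior points of $E$, gives the lower bound. \qed

\subsection*{Proof of Corollary \ref{cor:rect}}

Taking real and imaginary parts on $\TT$ shows that $u\in\Sy^{1,1}$ if and only if $u=z_0+au^{(1)}+ibu^{(2)}$, where $u^{(1)},u^{(2)}$ are Laurent polynomials with powers $-1,0,1$ that map $\TT$ into $[-1,1]$. By Proposition~\ref{prop:cmp} for this segment, $u^{(1)}(\tau)$ and $u^{(2)}(\tau)$ range independently over $\mathcal E_\tau$. This proves \eqref{eq:mink}.

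The set $K_\tau^{1,1}-z_0$ is convex and symmetric about both axes. Its largest real part is
\[
 x(\tau)=\tfrac12\big((a+b)\tau+(a-b)\tau^{-1}\big).
\]
By Theorem~\ref{thm:main}, $|(e^A)_{k,\ell}|\le\tau^{-\xi}e^{\re z_0+x(\tau)}$. For $\xi\ge b$, the number $\tau=(\xi+\sqrt{\xi^2+a^2-b^2})/(a+b)$ is at least $1$ and satisfies $x(\tau)=\sqrt{\xi^2+a^2-b^2}$. This gives \eqref{eq:exp}.

For real $z_0>a$, the origin belongs to $K_\tau^{1,1}$ exactly when $x(\tau)\ge z_0$. Hence $\tau_*=(z_0+\sqrt{z_0^2-a^2+b^2})/(a+b)$, and \eqref{eq:inv} follows from Corollary~\ref{cor:res} with $\delta=z_0-a$. \qed

\subsection*{Proof of Corollary \ref{cor:relax}}

From \eqref{eq:tol} we get $\alpha_i\le\eta\nu^2\min\{1,\tau^{i+1-m}\}$. Hence
\[
 \sum_{i=0}^{m-1}\sqrt{\alpha_i}\le\frac{\nu}{1-\tau^{-1/2}}=1,\qquad \sqrt{\alpha_i}\le\nu\le\tfrac12\log\tau .
\]
In particular $\lambda\le\sqrt\tau$. The bound on the $f_i$ makes $f$ analytic in $\inte G_\tau$, so Theorem~\ref{thm:inex} applies. By Lemma~\ref{lem:fab},
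\[
 \mu_i\le e\max\{1,\tau^{(i-m)/2}\}.
\]
For $j\le m$ and $i\ge j-1$ this is at most $e\,\tau^{(i-j+1)/2}$, and \eqref{eq:i1} yields the first bound.

Splitting the following sum at $i=m$, we obtain
\[
 T:=\sum_{i\ge0}\tau^{-i}\alpha_i\mu_i\le e\eta\nu^2\big(m\tau^{1-m}+\tau^{-m}/\nu\big)\le e\nu^2\,\Theta\,\tau^{1-m}.
\]
The second bound follows from \eqref{eq:i2}. Finally, by \eqref{eq:mu} and $\nu\le(\tau-1)/\tau$,
\[
 \sum_{i\ge1}\tau^{-i}(\mu_i-1)=\frac{\tau}{(\tau-1)^2}\,T\le e\,\Theta\,\tau^{-m}.
\]
Inserting this in \eqref{eq:i3} gives the third bound. \qed

\end{document}
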